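\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\bE}{\mathbf{E}}

\begin{document}

\title{An Asymptotic Form of the Strong Coloring Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strong coloring conjecture asserts that a graph of maximum degree $\Delta$ remains $2\Delta$-colorable when vertex-disjoint cliques of size $2\Delta$ are added to it. We prove that the resulting graph is $(2+o(1))\Delta$-colorable, whatever its number of vertices. This improves the bound $(11/4+o(1))\Delta$ that follows from work of Haxell (2008), and the constant $2$ is optimal. We round a fractional coloring by the partial resampling method of Harris \& Srinivasan: a violated constraint is repaired by redrawing a few random color classes, and only near the violation. To make such repairs possible, we show that the fractional strong colorings of Aharoni, Berger, \& Ziv (2007) can be approximated by boundedly many random processes of bounded radius.
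\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $G$ be a finite graph of maximum degree $\Delta$ whose vertex set is partitioned into \emph{blocks}. An \emph{independent transversal} is an independent set with exactly one vertex in each block. Haxell \cite{haxell01} proved that one exists if all blocks have size at least $2\Delta$, and Szab\'o \& Tardos \cite{st} showed that size $2\Delta-1$ is not enough. It is conjectured that at the same threshold, the whole vertex set splits into independent transversals. To state this, let $G^+$ be the graph obtained from $G$ by turning every block into a clique.

\begin{conjecture}[\textbf{Strong coloring conjecture}; see \cite{abz}]
\label{conj}
If every block has size $2\Delta$, then $\chi(G^+) = 2\Delta$.
\end{conjecture}

The problem goes back to Alon \cite{alon88,alon92} and Fellows \cite{fellows}. They studied the \emph{strong chromatic number}: the least $b$ such that $\chi(G^+)=b$ for every partition into blocks of size $b$, after padding with isolated vertices. Alon \cite{alon92} showed that it is $O(\Delta)$. Haxell improved this to $3\Delta-1$ \cite{haxell04} and then to $(11/4+o(1))\Delta$ \cite{haxell08}. To our knowledge, the latter is also the best published bound on $\chi(G^+)$ in the setting of Conjecture~\ref{conj}.

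The constant $2$ has been reached for two weakenings of the conjecture. The first is fractional: Aharoni, Berger, \& Ziv \cite{abz} proved that $G^+$ has fractional chromatic number $2\Delta$. The second restricts to dense graphs: Lo \& Sanhueza-Matamala \cite{lsm} proved that the strong chromatic number is at most $(2+o(1))\Delta$ when $G$ has $O(\Delta)$ vertices. We obtain the constant $2$ for ordinary colorings of arbitrary graphs.

\begin{theorem}[\textbf{Main Theorem}]
\label{main-thm}
For every $\epsilon>0$ there is a constant $C$ with the following property. If $G$ has maximum degree at most $\Delta$ and every block has size at most $s$, then
$$
\chi(G^+) \leq (1+\epsilon) \max\{s, 2\Delta\} + C.
$$
In particular, $\chi(G^+) = (2+o(1))\Delta$ in the setting of Conjecture~\ref{conj}.
\end{theorem}

By dropping the surplus colors, we can color all but $o(\Delta)$ vertices of \emph{every} block with exactly the $2\Delta$ colors that the conjecture allows. The term $2\Delta$ in the maximum cannot be replaced by $c\Delta$ for any $c<2$ (Proposition~\ref{sharp-prop}).

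We should be clear about what is not proved. Conjecture~\ref{conj} itself is not settled here. Nor does Theorem~\ref{main-thm} bound the strong chromatic number by $(2+o(1))\Delta$, since that parameter requires the number of colors to equal the block size exactly. Finally, one step of the proof uses Brouwer's theorem, and we do not claim an efficient algorithm.

\medskip \noindent \textbf{Informal discussion of the proof.}
By \cite{abz}, there is a random independent transversal that contains each vertex with probability $1/(2\Delta)$. It is natural to draw a batch of these as color classes, remove them, and repeat. For this to work, every block and every neighborhood must shrink at about the expected rate. Each such requirement concerns a sum with one independent term per color. A union bound is not available, because the number of vertices is not bounded in terms of $\Delta$.

Partial resampling \cite{hs} is designed for constraints on sums. When a sum is too large, it picks a few terms at random, favoring the large ones, and redraws only those. Here a term is the behavior of one color class near one vertex. The difficulty is that the distribution of \cite{abz} is a global object, and cannot be redrawn near one vertex. Kahn \cite{kahn} overcame the same difficulty for edge-colorings of multigraphs, using the decay of correlations in hard-core distributions on matchings. We know of no such decay for independent transversals. Instead, we build a distribution that is local by construction, in two steps.

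The first step treats graphs of constant degree. We show that the weighted theorem of \cite{abz} holds, up to a small error, for a set in which the membership of a vertex depends only on a ball of bounded radius around it. This builds on Haxell's alternating trees \cite{haxell01}, in the layered form of Annamalai \cite{annamalai} and Graf \& Haxell \cite{gh}, and on the weight-reduction argument of Graf, Harris, \& Haxell \cite{ghh}.

The second step passes from weights to uniform marginals. The usual tool is LP duality, but it produces a mixture over unboundedly many weight functions, and this destroys locality. We use a fixed-point argument, of the kind that gives equilibrium prices in a market, to find a \emph{single} weight function for which every vertex is selected often enough. Only a bounded number of global choices then remain, and we can distribute these among the colors in advance.

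\medskip \noindent \textbf{Organization of the paper.}
Section~\ref{sec:pra} derives the form of partial resampling that we need. Section~\ref{sec:local} proves the local weighted theorem, and Section~\ref{sec:sampler} turns it into a sampler with nearly uniform marginals. Section~\ref{sec:coloring} combines these to prove Theorem~\ref{main-thm}.

\section{Partial resampling for sums of local functions}
\label{sec:pra}

Consider finitely many variables $\xi_i$, each with a finite domain. An \emph{atomic set} is an assignment of values to a non-empty set of variables, which we view as a set of pairs $(i,j)$. A function $Q$ from atomic sets to $[0,1]$ is a \emph{fractional hitting-set} for a family $\mathcal F$ of atomic sets if $\sum_{\sigma \subseteq B} Q(\sigma) \geq 1$ for all $B \in \mathcal F$. When some $B \in \mathcal F$ holds, the algorithm of \cite{hs} chooses $\sigma \subseteq B$ with probability proportional to $Q(\sigma)$, and redraws the variables of $\sigma$. Given numbers $\lambda_{ij} \geq 0$, write $\lambda^\sigma = \prod_{(i,j) \in \sigma} \lambda_{ij}$.

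\begin{theorem}[{\cite[Theorem 3.8]{hs}}]
\label{hs-thm}
Let $Q_1, \dots, Q_K$ be fractional hitting-sets for $\mathcal F_1, \dots, \mathcal F_K$. Let $s_\kappa = \sum_\sigma Q_\kappa(\sigma) \lambda^\sigma$, and let $s_{\kappa, i}$ be the same sum restricted to those $\sigma$ that involve $\xi_i$. Suppose that $s_\kappa<1$ for all $\kappa$, and that
$$
\sum_j \lambda_{ij} \geq 1 + \sum_\kappa \frac{s_{\kappa,i}}{1-s_\kappa} \qquad \text{for all $i$.}
$$
Then there is an assignment in which no member of any $\mathcal F_\kappa$ holds.
\end{theorem}

(The theorem in \cite{hs} is slightly stronger: it uses a quantity that is at most $s_\kappa$ in place of $s_\kappa$.)

In \cite{hs}, symmetric polynomials provide the fractional hitting-sets for sums whose terms each read one variable. We adapt that construction to terms that read many variables.

\begin{definition}[\textbf{Local sum}]
A \emph{local sum of width $D$} is a function $Z = Z_1 + \dots + Z_m$, where each $Z_j \in [0,1]$ is determined by a non-empty set $V_j$ of at most $D$ variables, and $V_1, \dots, V_m$ are disjoint. We say that $Z$ \emph{uses} the variables in $V_1 \cup \dots \cup V_m$.
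\end{definition}

\begin{proposition}
\label{sum-prop}
Let the $\xi_i$ be independent random variables. Consider a finite family of local sums of width $D \geq 1$, such that each variable is used by at most $D$ of them. Suppose that $\zeta>0$ and the integer $d \geq 1$ satisfy $(1+\zeta)^d \geq 2 e d D^2$. Then there is an assignment in which every sum $Z$ of the family satisfies
$$
Z < (1+\zeta) \bE[Z] + d.
$$
\end{proposition}

\begin{proof}
Put $\rho = 1/(dD)$ and $\lambda_{ij} = (1+\rho) \Pr(\xi_i = j)$. Fix a sum $Z$, and let $\mu = \bE[Z]$ and $t = (1+\zeta)\mu + d$. Let $\mathcal F$ consist of the assignments to $V_1 \cup \dots \cup V_m$ for which $Z \geq t$. For each set $J$ of $d$ indices and each assignment $\sigma$ to $\bigcup_{j \in J} V_j$, define
$$
Q(\sigma) = \binom{t}{d}^{-1} \prod_{j \in J} Z_j(\sigma).
$$
Let $Q$ vanish on all other atomic sets. Since $t \geq d$, we have $Q \leq 1$.

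Let $e_\ell$ be the elementary symmetric polynomial of degree $\ell$. If $z \in [0,1]^m$ has coordinate sum at least $t$, then $(\ell+1) e_{\ell+1}(z) \geq (t-\ell) e_\ell(z)$ for $\ell<d$. Hence $e_d(z) \geq \binom{t}{d}$, as observed in \cite{sss}. So $Q$ is a fractional hitting-set for $\mathcal F$.

Every $\sigma$ in the support of $Q$ involves at most $dD$ variables. Since the $Z_j$ are independent,
$$
\sum_\sigma Q(\sigma) \lambda^\sigma
\leq (1+\rho)^{dD} \, \frac{e_d(\bE[Z_1], \dots, \bE[Z_m])}{\binom{t}{d}}
\leq \frac{e \mu^d}{t(t-1) \cdots (t-d+1)}
\leq \frac{e}{(1+\zeta)^{d}} \leq \frac{1}{2dD^2}.
$$
Thus, for each variable $\xi_i$, the sum over $\kappa$ in Theorem~\ref{hs-thm} has at most $D$ non-zero terms, each at most $1/(dD^2)$. It is therefore at most $\rho$, while $\sum_j \lambda_{ij} = 1+\rho$.
\end{proof}

\section{Weighted transversals from local rules}
\label{sec:local}

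\subsection{Marked instances and local sets}
An \emph{instance} is a graph $G$ together with a partition of its vertices into blocks. It is \emph{$b$-bounded}, for a real number $b$, if all blocks have size at most $b$ and all degrees are at most $b/2$. In that case $G^+$ has maximum degree at most $3b/2$. Every set of vertices induces a sub-instance in the obvious way.

The word \emph{neighbor} and the notation $N(\cdot)$ always refer to $G$, while \emph{distance} is always measured in $G^+$. A \emph{partial independent transversal} (PIT) is an independent set of $G^+$. For a function $w$ on the vertices, we write $w(U) = \sum_{v \in U} w(v)$. Throughout this section we fix positive integers $k, q, R$.

\begin{definition}[\textbf{Marked instance}]
A \emph{marked instance} is a $k$-bounded instance in which every vertex $v$ has a weight $w(v) \in \{0, \dots, R\}$ and a label in $\{1, \dots, q\}$, such that distinct vertices at distance at most $2$ have different labels.
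\end{definition}

\begin{definition}[\textbf{Types and local sets}]
The \emph{$r$-type} of a vertex $v$ in a marked instance is the isomorphism class of the marked sub-instance induced by the vertices within distance $r$ of $v$, rooted at $v$. A function on the vertices is \emph{$r$-local} if it takes equal values on vertices of equal $r$-type. A set is $r$-local if its indicator function is.
\end{definition}

The number of $r$-types is bounded in terms of $k,q,R,r$. We will repeatedly use the following fact. Suppose that we have some $r$-local functions, and that we compute a new value at each vertex by applying one fixed procedure to its ball of radius $s$, decorated with those functions. Then the new function is $(r+s)$-local. The procedure may be chosen after inspecting the entire instance, provided that all vertices use the same one.

\begin{theorem}[\textbf{Local weighted theorem}]
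\label{local-thm}
For every $\eta>0$ there is an $r = r(k,q,R,\eta)$ such that every marked instance, with vertex set $V$, has an $r$-local PIT $I$ with
$$
w(I) \geq w(V)/k - \eta |V|.
$$
\end{theorem}

We prove this in the next two subsections. In both of them, $n = |V| \geq 1$.

\subsection{Alternating trees}
The following is an approximate version of Haxell's argument \cite{haxell01}. As in \cite{annamalai,gh}, we grow the alternating trees in layers, and make changes only when many are possible at once.

\begin{lemma}
\label{tree-lemma}
For every $\eta>0$ there is an $s = s(k,q,\eta)$ with the following property. For every $r$-local set $W$ in a marked instance, there are $(r+s)$-local sets $Y \subseteq M \subseteq W$ such that $M$ is a PIT and:
\begin{enumerate}
\item[(a)] at most $\frac{k}{2}|Y| + \eta n$ vertices of $W \setminus N(Y)$ lie in blocks that meet $Y$;
\item[(b)] at most $k|Y| + \eta n$ blocks meet $W$ but not $M$.
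\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha = \eta/(k+2)$ and $T = \lceil q/\alpha \rceil$. We maintain a PIT $M \subseteq W$ and disjoint \emph{layers} $X_1, \dots, X_t \subseteq W \setminus M$, starting from $M = \emptyset$ and $t=0$. Write
$$
X = X_1 \cup \dots \cup X_t, \qquad Y_j = N(X_j) \cap M, \qquad Y = Y_1 \cup \dots \cup Y_t.
$$
Let $\mathcal B_0$ be the set of blocks that meet $W$ but not $M$. For $j \geq 1$, let $\mathcal B_j$ be the set of blocks that meet $Y_j$. We keep three invariants:
\begin{enumerate}
\item[(I1)] $X$ is independent, and no vertex of $M$ has two neighbors in $X$.
\item[(I2)] Every vertex of $X_i$ lies in a block of $\mathcal B_0 \cup \dots \cup \mathcal B_{i-1}$.
\item[(I3)] All vertices of $X_i$ have the same label, and $|X_i| \geq \alpha n/q$.
\end{enumerate}
By (I1), the families $\mathcal B_0, \dots, \mathcal B_t$ are disjoint. By (I3), we have $t \leq T$.

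Let $U$ be the set of vertices of $W$ in the blocks of $\mathcal B_0 \cup \dots \cup \mathcal B_t$. A \emph{candidate} is a vertex of $U \setminus X$ with no neighbor in $X \cup Y$. No candidate is in $M$, since $U \cap M = Y \subseteq N(X)$. A vertex of $X$ is \emph{free} if it has no neighbor in $M$. We apply the following two moves for as long as either is possible.

\smallskip \noindent \textbf{Growing.} If there are at least $\alpha n$ candidates, choose their most frequent label, and let $X_{t+1}$ consist of the candidates with that label.

Then (I2) and (I3) hold. Two vertices of $X_{t+1}$ are non-adjacent and have no common neighbor, because they have the same label. They also have no neighbor in the old set $X \cup Y$. So (I1) holds.

\smallskip \noindent \textbf{Swapping.} Suppose that there are at least $\alpha n$ free vertices. By (I2), there are indices $0 \leq j < i \leq t$ such that the set $P$ of free vertices of $X_i$ lying in blocks of $\mathcal B_j$ has size at least $u := \alpha n/T^2$. Remove from $M$ every vertex that shares a block with a vertex of $P$, add $P$ to $M$, and discard the layers $X_{j+1}, \dots, X_t$.

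The vertices of $P$ are free and have a common label, so $M$ remains a PIT. The added vertices have no neighbor in $X$. The removed vertices all belong to $Y_j$, and there are none if $j=0$. Hence $\mathcal B_0, \dots, \mathcal B_{j-1}$ are unchanged, $\mathcal B_j$ loses $|P|$ blocks, and the invariants are preserved.

\smallskip
To count the moves, consider the vector
$$
\bigl( \lfloor |\mathcal B_0|/u \rfloor, \dots, \lfloor |\mathcal B_t|/u \rfloor, \infty, \dots, \infty \bigr)
$$
of length $T+1$. Each move decreases it lexicographically, and its finite entries are integers between $0$ and $T^2/\alpha$. So there are at most $(T^2/\alpha+2)^{T+1}$ moves. Once the label or the pair $(i,j)$ is chosen, the effect of a move at a vertex is determined by the current sets within distance $3$ of it. Thus the final sets $M$ and $Y$ are $(r+s)$-local for $s = 3 \lceil T^2/\alpha+2 \rceil^{T+1} + 1$.

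At the end, there are fewer than $\alpha n$ candidates and fewer than $\alpha n$ free vertices. Every other vertex of $U$ lies in $N(X) \cup N(Y)$. By (I1), the non-free vertices of $X$ have distinct neighbors in $Y$, so $|X| \leq |Y| + \alpha n$. Therefore
$$
|U \setminus N(Y)| \leq \tfrac{k}{2} |X| + 2 \alpha n \leq \tfrac{k}{2}|Y| + \eta n,
$$
which gives (a). Since $|N(Y)| \leq \frac{k}{2}|Y|$, we also get $|\mathcal B_0| \leq |U| \leq k|Y| + \eta n$, which is (b).
\end{proof}

\subsection{Reducing the weights}
We now follow the recursion of \cite{ghh}, which is based on \cite{abz}. To keep it local, we cut off both the recursion and its exchange steps after a bounded number of rounds.

\begin{proof}[Proof of Theorem~\ref{local-thm}]
Put
$$
\beta = \frac{\eta}{2Rk}, \qquad T_0 = \lceil R/\beta \rceil, \qquad \eta' = \frac{\eta}{2(2T_0+R)}.
$$
We define integer weights $w_0 = w, w_1, w_2, \dots$ as follows. Let $W_t$ be the set of vertices whose weight $w_t$ is positive and is the largest in their block. Apply Lemma~\ref{tree-lemma} to $W_t$, with error $\eta'$, to get $Y_t \subseteq M_t \subseteq W_t$. Let $F_t$ be the set of vertices counted in part (a) of the lemma, and put
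$$
w_{t+1}(v) = \max \bigl\{ 0, \; w_t(v) - |N(v) \cap Y_t| - \mathbf 1_{F_t}(v) \bigr\}.
$$
Since $Y_t \subseteq F_t \subseteq W_t$, and all degrees are at most $k/2$, part (a) gives
\begin{equation}
\label{drop-eqn}
|Y_t| \leq w_t(V) - w_{t+1}(V) \leq k |Y_t| + \eta' n.
\end{equation}
As $w(V) \leq Rn$, the first inequality shows that $|Y_T| \leq \beta n$ for some $T \leq T_0$. The set $M_T$ contains a vertex of largest weight $w_T$ from each block that it meets. So part (b) gives
\begin{equation}
\label{base-eqn}
w_T(M_T) \geq w_T(V)/k - R(k\beta + \eta') n.
\end{equation}

Starting from $I_T = M_T$, we construct PITs $I_{T-1}, \dots, I_0$ such that
\begin{equation}
\label{gain-eqn}
w_t(I_t) \geq w_{t+1}(I_{t+1}) + |Y_t| - \eta' n.
\end{equation}
Let $I$ be the set of vertices $v \in I_{t+1}$ with $w_{t+1}(v)>0$. We modify it in rounds. Call a vertex of $Y_t$ \emph{pending} if it is not in the current set and has no neighbor in it. While more than $\eta' n$ vertices are pending, add all of them, and remove the vertices that previously occupied their blocks. Since $Y_t$ is a PIT, the current set remains a PIT, and no vertex of $Y_t$ is ever removed. So there are fewer than $1/\eta'$ rounds. Let $I_t$ be the final set.

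We verify (\ref{gain-eqn}) block by block, noting that every block that meets $I$ also meets $I_t$.

First consider $y \in I_t \cap Y_t$. Every vertex $v$ in the block of $y$ has $w_{t+1}(v) \leq w_t(y) - 1$. Indeed, if $v \in W_t$ then $v \in F_t \cup N(Y_t)$, and otherwise already $w_t(v) \leq w_t(y)-1$. Also $w_t(y) \geq 1$. So this block contributes at least $1$ more to $w_t(I_t)$ than to $w_{t+1}(I)$.

Next consider $v \in I_t \setminus Y_t$. Then $v \in I$, so $w_{t+1}(v)>0$, and hence $w_t(v) \geq w_{t+1}(v) + |N(v) \cap Y_t|$.

Summing over the blocks, we get
$$
w_t(I_t) \geq w_{t+1}(I_{t+1}) + |I_t \cap Y_t| + \sum_{v \in I_t \setminus Y_t} |N(v) \cap Y_t|.
$$
The last two terms count every non-pending vertex of $Y_t$ at least once. This proves (\ref{gain-eqn}).

By (\ref{drop-eqn}), we have $|Y_t| \geq (w_t(V) - w_{t+1}(V))/k - \eta' n$. Summing (\ref{gain-eqn}) over $t<T$ and using (\ref{base-eqn}),
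$$
w(I_0) \geq w(V)/k - (2T\eta' + Rk\beta + R\eta') n \geq w(V)/k - \eta n.
$$
Finally, $I_0$ was obtained by at most $T_0+1$ applications of Lemma~\ref{tree-lemma} and $O(T_0 \lceil 1/\eta' \rceil)$ further steps of radius at most $2$. So it is $r$-local for some $r$ that depends only on $k,q,R,\eta$.
\end{proof}

We will need to treat many instances in the same way. An \emph{$r$-rule} is a set $A$ of $r$-types. Given a marked instance $H$, take the vertices whose $r$-type is in $A$, and delete each one that is at distance $1$ from another of them. The result is a PIT, which we denote by $A(H)$.

\begin{corollary}
\label{rule-cor}
Let $r$ be as in Theorem~\ref{local-thm}. For any marked instances $H_1, \dots, H_m$, with vertex sets $V_1, \dots, V_m$, and any real numbers $c_1, \dots, c_m \geq 0$, there is an $r$-rule $A$ with
$$
\sum_i c_i \, w(A(H_i)) \geq \sum_i c_i \bigl( w(V_i)/k - \eta |V_i| \bigr).
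$$
\end{corollary}

\begin{proof}
If the $c_i$ are integers, apply Theorem~\ref{local-thm} to the disjoint union of $c_i$ copies of each $H_i$. Let $A$ be the set of $r$-types that occur in the resulting PIT $I$. Since $I$ is $r$-local, the output of $A$ on this union is exactly $I$. The rational case follows by scaling. The real case follows by taking limits, as there are only finitely many $r$-rules.
\end{proof}

\section{A local sampler with uniform marginals}
\label{sec:sampler}

We now return to instances of large degree. The important point in the next theorem is that $k, r, \Gamma$ depend neither on $b$ nor on the instance.

\begin{theorem}[\textbf{Local sampler}]
\label{sampler-thm}
For every $\delta>0$ there are positive integers $k, r, \Gamma$ with the following property. Let $G$ be a $b$-bounded instance on vertex set $V$, where $b \geq k$. Then there are independent finite-valued \emph{seeds} $(\xi_v)_{v \in V}$, maps $I_1, \dots, I_\Gamma$ from seed vectors to PITs, and a probability vector $(\pi_1, \dots, \pi_\Gamma)$, such that:
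\begin{enumerate}
\item[(S1)] Whether $v \in I_g$ is determined by the seeds within distance $r$ of $v$.
\item[(S2)] Each $I_g$ contains only \emph{active} vertices, where the event that $v$ is active is determined by $\xi_v$ and has probability at most $k/b$.
\item[(S3)] Every vertex $v$ satisfies $\sum_g \pi_g \Pr(v \in I_g) \geq (1-\delta)/b$.
\end{enumerate}
\end{theorem}

It suffices to prove this for $\delta < 1/7$, with $1-7\delta$ in place of $1-\delta$ in (S3). We fix the parameters
$$
k = \lceil 6/\delta^3 \rceil, \qquad q = \lceil 8k^2/\delta \rceil, \qquad m = \lceil 1/\delta \rceil, \qquad \Lambda = \lceil 2k/\delta \rceil, \qquad R = \Lambda^m.
$$
Let $r_0$ be the radius given by Theorem~\ref{local-thm} for $k,q,R$ and $\eta = \delta/k$, and put $r = r_0+4$.

\subsection{Sampling for given weights}
Let $\theta \in [0,\infty)^V$. The seed $\xi_v$ has two independent components. The first makes $v$ active with probability $(1-\delta)k/b$, and gives it a uniformly random label from $\{1, \dots, q\}$. The second is an integer $\omega(v) \in \{\lfloor \theta(v) \rfloor, \lceil \theta(v) \rceil\}$ with mean $\theta(v)$.

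We say that an active vertex $v$ is \emph{kept} if the following conditions hold in the sub-instance induced by the active vertices:
\begin{enumerate}
\item The block of $v$ has size at most $k$.
\item The degree of $v$ is at most $k/2$.
\item No other vertex within distance $2$ of $v$ has the same label.
\end{enumerate}

Condition on $v$ being active. By Chebyshev's inequality, (1) fails with probability at most $1/(\delta^2 k)$, and (2) fails with probability at most $2/(\delta^2 k)$. The expected number of other vertices within distance $2$ of $v$ in this sub-instance is at most $3k/2 + (3k/2)^2 \leq 4k^2$. So (3) fails with probability at most $4k^2/q$. These three bounds sum to at most $\delta$, and hence
\begin{equation}
\label{kept-eqn}
\Pr(\text{$v$ is kept}) \geq (1-\delta)^2 k/b.
\end{equation}

The weights $\omega$ may have a very large range, so we split them into bands by the standard shifting technique. An \emph{option} is a pair $g = (a, A)$, where $a \in \{0, \dots, m-1\}$ and $A$ is an $r_0$-rule. Let $\Gamma$ be the number of options, which depends only on $\delta$. For an option $g$, we compute $I_g$ from the seeds as follows.
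\begin{enumerate}
\item[(i)] For each integer $j \equiv a \pmod m$, let the \emph{band} $H_j$ be induced by the kept vertices with $\Lambda^{j+1} \leq \omega(v) < \Lambda^{j+m}$. Give these vertices the weights $w(v) = \lfloor \omega(v)/\Lambda^j \rfloor$. Then $H_j$ is a marked instance.
\item[(ii)] \emph{Select} the vertices of $\bigcup_j A(H_j)$.
\item[(iii)] Delete each selected vertex that is at distance $1$ from a selected vertex of a higher band. The remaining vertices form $I_g$.
\end{enumerate}

The set $I_g$ is a PIT and satisfies (S2). Deciding which vertices are kept takes radius $2$, applying the rule takes radius $r_0+1$, and step (iii) takes radius $1$. So (S1) holds too. Note that $\theta$ affects only the distribution of the seeds. Therefore
$$
x_g(v, \theta) := \Pr(v \in I_g)
$$
is a continuous function of $\theta$.

\begin{proposition}
\label{value-prop}
For every $\theta \in [0,\infty)^V$, there is an option $g$ with
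$$
\sum_v \theta(v) x_g(v,\theta) \geq (1-6\delta) \theta(V)/b - |V|.
$$
\end{proposition}

\begin{proof}
The set of kept vertices is independent of $\omega$. By (\ref{kept-eqn}), its expected $\omega$-weight is at least $(1-\delta)^2 k \theta(V)/b$. A kept vertex with $\omega(v) \geq 1$ lies in a band for all but one of the $m$ values of $a$. Also, a vertex of $H_j$ has $(1-\delta) \omega(v) \leq \Lambda^j w(v) \leq \omega(v)$. So we can fix $a$ such that
$$
\bE \Bigl[ \sum_j \Lambda^j w(V(H_j)) \Bigr] \geq (1-\delta)^4 k \theta(V)/b.
$$

Now apply Corollary~\ref{rule-cor} to the non-empty bands of all possible seed vectors. The coefficient of the band $H_j$ of a given seed vector is $\Lambda^j$ times the probability of that vector. All weights in a band are at least $1$, so $\eta |V(H_j)| \leq \delta \, w(V(H_j))/k$. We thus get a single rule $A$ for which the selected vertices have expected $\omega$-weight at least $(1-\delta)^5 \theta(V)/b$.

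A vertex of a higher band has at least $\Lambda$ times the $\omega$-weight of any vertex of a lower band. Each selected vertex causes at most $3k/2$ deletions. So step (iii) removes at most a fraction $3k/(2\Lambda) \leq \delta$ of the selected weight. Hence $\bE[\omega(I_g)] \geq (1-\delta)^6 \theta(V)/b$. The claim follows since $\theta(v) \geq \omega(v) - 1$ for all $v$.
\end{proof}

\subsection{Choosing the weights}
We treat $\theta(v)$ as a price, to be raised when $v$ is selected too rarely and lowered when it is selected too often.

\begin{proof}[Proof of Theorem~\ref{sampler-thm}]
For each $\theta$, let $\pi(\theta)$ be the probability vector with $\pi_g(\theta)$ proportional to
$$
\max \Bigl\{ 0, \; \sum_v \theta(v) x_g(v,\theta) - (1-6\delta)\theta(V)/b + |V| + 1 \Bigr\}.
$$
By Proposition~\ref{value-prop}, one of these numbers is at least $1$. So $\pi$ is well-defined and continuous. Put $x(v,\theta) = \sum_g \pi_g(\theta) x_g(v,\theta)$. By the choice of $\pi$,
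\begin{equation}
\label{value-eqn}
\sum_v \theta(v) x(v,\theta) \geq (1-6\delta) \theta(V)/b - |V| - 1.
\end{equation}

Let $\tau = (1-7\delta)/b$, and choose a number $J > b(|V|+1)/\delta$. Define a continuous map from the cube $[0,J]^V$ to itself by sending each coordinate $\theta(v)$ to the point of $[0,J]$ nearest to
$$
\theta(v) + \tau - x(v,\theta).
$$
By Brouwer's theorem, this map has a fixed point $\theta$. At this point, $x(v,\theta) \leq \tau$ whenever $\theta(v)>0$, and $x(v,\theta) \geq \tau$ whenever $\theta(v)<J$.

The first property bounds the left side of (\ref{value-eqn}) by $\tau \theta(V)$. Hence $\delta \theta(V)/b \leq |V|+1$, and so every coordinate of $\theta$ is less than $J$. The second property now gives $x(v,\theta) \geq \tau$ for every $v$. We take the seeds defined by this $\theta$, and the vector $\pi = \pi(\theta)$.
\end{proof}

\section{Strong coloring}
\label{sec:coloring}

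\subsection{One batch of colors}
We use partial resampling to choose a batch of color classes that shrinks all blocks and all neighborhoods at nearly the ideal rate.

\begin{proposition}
\label{batch-prop}
For every $\delta \in (0,1/10)$ there are $\gamma \in (0,1)$ and $b_0$ with the following property. Every $b$-bounded instance with $b \geq b_0$ has a family of at most $\gamma b$ PITs whose removal leaves a $b'$-bounded instance, where
$$
b' = b - (1-10\delta) \gamma b.
$$
\end{proposition}

\begin{proof}
Apply Theorem~\ref{sampler-thm}, and put
$$
\gamma = \delta/k^2, \qquad L = \lceil k^2/\delta \rceil, \qquad \zeta = \delta/L, \qquad d = \lceil \ln^2 b \rceil.
$$
We assume throughout that $b$ is large in terms of $\delta$.

For each $g$, create $\lfloor \pi_g \gamma b \rfloor$ colors that use the map $I_g$. Each color $c$ gets its own independent copy of the seeds. Let $S_c$ be its set of active vertices, and let $P_c \subseteq S_c$ be its PIT. There are at most $\gamma b$ colors. By (S2) and (S3), every vertex $v$ satisfies
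\begin{equation}
\label{cover-eqn}
\sum_c \Pr(v \in P_c) \geq (1-\delta) \gamma - \Gamma k/b.
\end{equation}

A \emph{test set} is a block or a non-empty neighborhood $N(v)$. Let $a_v$ be the number of colors $c$ with $v \in S_c$, and let $a_v' = \max\{a_v-1, 0\}$. For each test set $U$ and each vertex $v$, consider the sums
$$
Z_U = \sum_c \Bigl( 1 - \frac{\min\{|U \cap P_c|, L\}}{L} \Bigr), \qquad
a_v = \sum_c \mathbf 1_{S_c}(v), \qquad
Z'_U = \sum_{u \in U} \frac{\min\{a_u', d\}}{d}.
$$
These are local sums. The term of color $c$ in $Z_U$ reads the seeds of color $c$ within distance $r$ of $U$. Each term of $a_v$ reads one seed. The term of $u$ in $Z'_U$ reads the seeds of all colors at $u$.

A ball of radius $r$ has at most $(2b)^r$ vertices. Each test set has at most $b$ vertices, and each vertex lies in at most $b$ test sets. So we may take $D = (2b)^{r+2}$ in Proposition~\ref{sum-prop}, and its condition $(1+\zeta)^d \geq 2edD^2$ holds for large $b$. We fix the assignment that it provides, and consider a test set $U$.

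\smallskip \noindent \textbf{The color classes meet $U$ often.} For each color $c$, the expected loss from truncating at $L$ is
$$
\bE\bigl[ |U \cap P_c| - \min\{|U \cap P_c|, L\} \bigr] \leq \frac{\bE\bigl[ |U \cap S_c| \, (|U \cap S_c|-1) \bigr]}{L} \leq \frac{k^2}{L} \leq \delta.
$$
Since $\bE[Z_U] \leq \gamma b$, our assignment has $Z_U < \bE[Z_U] + \zeta \gamma b + d$. Multiplying by $L$ and using (\ref{cover-eqn}), we get
\begin{equation}
\label{hit-eqn}
\sum_c |U \cap P_c| \geq (1-\delta)\gamma |U| - \Gamma k - 2 \delta \gamma b - Ld.
\end{equation}

\noindent \textbf{The color classes overlap little.} We have $\bE[a_v] \leq \gamma k \leq 1$. So our assignment has $a_v < d+2$, and thus $a_v' \leq d$, for every $v$. Also $\bE[a_v'] \leq \bE[\binom{a_v}{2}] \leq (\gamma k)^2/2 = \delta\gamma/2$. Therefore
\begin{equation}
\label{overlap-eqn}
\sum_{v \in U} a_v' = d Z'_U < 2 d \, \bE[Z'_U] + d^2 \leq \delta \gamma b + d^2.
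\end{equation}

By (\ref{hit-eqn}) and (\ref{overlap-eqn}), and since $\Gamma k + Ld + d^2 \leq \delta \gamma b$ for large $b$,
$$
\Bigl| U \cap \bigcup_c P_c \Bigr| \geq \sum_c |U \cap P_c| - \sum_{v \in U} a_v' \geq \gamma |U| - 5 \delta \gamma b.
$$
So at most $(1-\gamma)|U| + 5\delta\gamma b$ vertices of $U$ remain after the sets $P_c$ are removed. This is at most $b'$ when $|U| \leq b$, and at most $b'/2$ when $|U| \leq b/2$.
\end{proof}

\subsection{Proof of the Main Theorem}
It remains to iterate.

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Choose $\delta \in (0,1/10)$ with $1/(1-10\delta) \leq 1+\epsilon$. The given instance is $b$-bounded for $b = \max\{s, 2\Delta\}$. We apply Proposition~\ref{batch-prop} repeatedly, until the bound falls below $b_0$. Each PIT gets a new color, and a vertex that lies in several PITs takes any one of their colors.

A batch that lowers the bound by $y$ uses at most $y/(1-10\delta)$ colors. So all the batches together use at most $(1+\epsilon) b$ colors. The remaining vertices induce a subgraph of $G^+$ of maximum degree at most $3b_0/2$. We color them greedily with at most $C = 3b_0/2+1$ further colors.
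\end{proof}

In Theorem~\ref{main-thm}, the term $s$ is needed because blocks are cliques of $G^+$. The term $2\Delta$ is needed as well, even when the blocks are smaller than $2\Delta$ by a constant factor.

\begin{proposition}
\label{sharp-prop}
For all integers $d,t \geq 1$, there is an instance with maximum degree $\Delta = dt$ and blocks of size $(2-1/d)\Delta$, such that $\chi(G^+) \geq 2\Delta$.
\end{proposition}

\begin{proof}
Szab\'o \& Tardos \cite{st} construct a graph of maximum degree $d$, with $2d$ blocks of size $2d-1$, that has no independent transversal. Replace each vertex by $t$ copies in the same block, and each edge by a complete bipartite graph. There is still no independent transversal, so every PIT has at most $2d-1$ vertices. As there are $2d(2d-1)t$ vertices in all, at least $2dt$ colors are required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abz} R. Aharoni, E. Berger, and R. Ziv. Independent systems of representatives in weighted graphs. \emph{Combinatorica}, 27:253--267, 2007.

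\bibitem{alon88} N. Alon. The linear arboricity of graphs. \emph{Israel Journal of Mathematics}, 62:311--325, 1988.

\bibitem{alon92} N. Alon. The strong chromatic number of a graph. \emph{Random Structures \& Algorithms}, 3:1--7, 1992.

\bibitem{annamalai} C. Annamalai. Finding perfect matchings in bipartite hypergraphs. \emph{Combinatorica}, 38:1285--1307, 2018.

\bibitem{fellows} M. R. Fellows. Transversals of vertex partitions in graphs. \emph{SIAM Journal on Discrete Mathematics}, 3:206--215, 1990.

\bibitem{ghh} A. Graf, D. G. Harris, and P. Haxell. Algorithms for weighted independent transversals and strong colouring. \emph{ACM Transactions on Algorithms}, 18(1), 2022.

\bibitem{gh} A. Graf and P. Haxell. Finding independent transversals efficiently. \emph{Combinatorics, Probability and Computing}, 29:780--806, 2020.

\bibitem{hs} D. G. Harris and A. Srinivasan. The Moser--Tardos framework with partial resampling. \emph{Journal of the ACM}, 66(5), 2019. arXiv:1406.5943.

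\bibitem{haxell01} P. E. Haxell. A note on vertex list colouring. \emph{Combinatorics, Probability and Computing}, 10:345--347, 2001.

\bibitem{haxell04} P. E. Haxell. On the strong chromatic number. \emph{Combinatorics, Probability and Computing}, 13:857--865, 2004.

\bibitem{haxell08} P. E. Haxell. An improved bound for the strong chromatic number. \emph{Journal of Graph Theory}, 58:148--158, 2008.

\bibitem{kahn} J. Kahn. Asymptotics of the chromatic index for multigraphs. \emph{Journal of Combinatorial Theory, Series B}, 68:233--254, 1996.

\bibitem{lsm} A. Lo and N. Sanhueza-Matamala. An asymptotic bound for the strong chromatic number. \emph{Combinatorics, Probability and Computing}, 28:768--776, 2019.

\bibitem{sss} J. P. Schmidt, A. Siegel, and A. Srinivasan. Chernoff--Hoeffding bounds for applications with limited independence. \emph{SIAM Journal on Discrete Mathematics}, 8:223--250, 1995.

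\bibitem{st} T. Szab\'o and G. Tardos. Extremal problems for transversals in graphs with bounded degree. \emph{Combinatorica}, 26:333--351, 2006.

\end{thebibliography}

\end{document}
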